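\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\So}{{\mathbb{S}^1}}
\newcommand{\AQ}{\mathcal{A}_Q}
\newcommand{\Roll}{\mathcal{R}}
\newcommand{\at}[1]{\left\llbracket #1\right\rrbracket}

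\begin{document}

\title[Dirichlet minimizers with analytic boundary]{A short proof that planar
Dirichlet minimizers with analytic boundary have isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Lellis and Zhao proved that a multi-valued map on a planar domain which
minimizes the Dirichlet energy and has a real analytic interface has a discrete
singular set. We give a short proof, starting from the basic calculus of
multi-valued Sobolev maps. It uses no inner variations, no compactness theorem
for minimizers and no classification of tangent functions. Nor does it use the
interior regularity theory: the interior theorem of De Lellis and Spadaro is
obtained in the same induction.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $T$ be a $2$-dimensional integral current in $\RR^{2+n}$ of least area among
those spanning a given closed curve. Away from the curve the singularities of
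$T$ are isolated, by the work of Chang \cite{Chang} (see \cite{DSS} and the
references therein for a complete proof). If the curve is merely smooth, they
can accumulate at the boundary \cite{DDHM}. For real analytic curves White
\cite{White97} asked whether $T$ has finite topology, in which case it would
have finitely many singularities. De Lellis and Zhao \cite{DZ} proved that
singularities cannot accumulate in the linearization of this problem, which is
a boundary version of Almgren's multi-valued Dirichlet problem \cite{Alm}. This
note gives a shorter and more elementary proof of their theorem.

\subsection{Linearized model}
We follow the notation of \cite{DS,DZ}. Thus $\AQ$ is the space of unordered
$Q$-tuples $\sum_{l=1}^Q\at{P_l}$ of points of $\RR^n$, with the metric
\[
\GG\Big(\sum_l\at{P_l},\sum_l\at{P'_l}\Big)
=\min_{\sigma}\Big(\sum_l|P_l-P'_{\sigma(l)}|^2\Big)^{1/2},
\]
where $\sigma$ runs over all permutations. A map $f$ into $\AQ$ is of class
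$W^{1,2}$ if the functions $\GG(f,T)$, $T\in\AQ$, are in $W^{1,2}$ and their
gradients are dominated by a single $L^2$ function. Traces are defined through
the same functions. We write $f=\sum_l\at{f_l}$, $|f|^2=\sum_l|f_l|^2$ and
$\Dir(f,U)=\int_U|Df|^2$.

Let $\Omega\subset\RR^2=\CC$ be a connected open set, divided by a regular curve
$\gamma$ into two components $\Omega^+$ and $\Omega^-$, and let
$\varphi\in H^{1/2}(\gamma,\RR^n)$.

\begin{defn}[Minimizers with an interface, \cite{DDHM,DZ}]
A \emph{$(Q-\frac12)$-map with interface $(\gamma,\varphi)$} is a pair
$f=(f^+,f^-)$, with $f^+\in W^{1,2}(\Omega^+,\AQ)$ and
$f^-\in W^{1,2}(\Omega^-,\mathcal A_{Q-1})$, whose traces satisfy
$f^+=f^-+\at{\varphi}$ on $\gamma$. Its energy is the sum of the energies of
$f^+$ and $f^-$. A \emph{competitor} for $f$ is a map with the same interface
which equals $f$ outside a compact subset of $\Omega$. We call $f$
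\emph{Dir-minimizing} if no competitor has less energy. The same words are used
for $Q$-valued maps without interface.
\end{defn}

\begin{defn}[Regular points]
A point $p\in\Omega$ is \emph{regular} for a Dir-minimizer $f$ if, in some disk
$B$ centered at $p$, we have $f=\sum_l\at{u_l}$ for harmonic functions $u_l$ such
that:
\begin{itemize}
\item each $u_l$ is defined on $B$, except that for $p\in\gamma$ one of them is
defined only on $B\cap\Omega^+$;
\item any two of them agree either everywhere or nowhere on their common domain.
\end{itemize}
The remaining points form the \emph{singular set} $\Sigma_f$.
\end{defn}

This combines the interior and boundary definitions of \cite{DZ}. The result to
be proved is the following.

\begin{theorem}[Theorem 1.6 in \cite{DZ}]\label{thm:main}
Let $\gamma$ and $\varphi$ be real analytic, and let $f$ be a Dir-minimizing
$(Q-\frac12)$-map on $\Omega\subset\RR^2$ with interface $(\gamma,\varphi)$. Then
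$\Sigma_f$ is discrete: it has no accumulation point in $\Omega$.
\end{theorem}

The paper \cite{DZ} also proves H\"older continuity at $C^1$ interfaces in every
dimension. We do not address that separate theorem. Only its planar case with a
flat interface is needed here, and it is proved below.

\subsection{Relation to earlier work}
The general scheme is that of \cite{DZ} and of the interior theorem
\cite[Theorem 0.12]{DS}: one shows that $f$ has a unique tangent function, uses it
to separate the sheets, and argues by induction on their number. The reduction
in Section \ref{s:reduction} is that of \cite[Section 2.1]{DZ}. From these two
papers we also take the Fourier series competitor, its use for H\"older
continuity, and the use of a gap between its exponents, which goes back to White
\cite{White83} and Chang \cite{Chang}. The substitution $z=\zeta^q$ at the very
end comes from \cite{DS}. The simplifications are the following.

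\begin{itemize}
\item In \cite{DZ} the monotonicity of Almgren's frequency is derived from inner
and outer variations. Uniqueness of the tangent function then requires decay
rates for the frequency, the height and the energy, and a sum over dyadic annuli.
Here both follow directly from one inequality, \eqref{e:key}, whose proof needs no
inner variation.
\item In \cite{DZ} tangent functions are minimizing by a compactness theorem,
which rests on an interpolation lemma for multi-valued maps. Here \eqref{e:key}
gives strong convergence of single-valued functions on a fixed $1$-manifold, so
linear interpolation is enough.
\item The classification of homogeneous minimizers in \cite[Section 6]{DZ}, which
relies on the interior classification and regularity theory, is replaced by one
observation: two sheets of the tangent function which meet have the same
derivative there. Its graph over the circle therefore consists of pieces of orbits
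of a flow.
\item Interior and boundary points are treated together, so the interior theorem
is not assumed.
\end{itemize}

The devices behind these steps are known in other settings. Weiss \cite{Weiss}
obtained a monotonicity formula from a competitor. Bounding the length of a curve
by a root of the energy gap is the argument of \L ojasiewicz, cf.\ \cite{Simon}.
Exchanging two sheets which meet is a classical cut-and-paste, and it is one of the
steps of \cite[Section 6]{DZ}.

\subsection{Plan of the paper}
Section \ref{s:prelim} flattens the interface and constructs the competitor.
Section \ref{s:holder} deduces continuity from it, and Section \ref{s:frequency}
the inequality for the frequency. Section \ref{s:tangent} produces the tangent
function, and Section \ref{s:final} carries out the induction.

\section{Reduction and preliminaries}\label{s:prelim}

We write $B_r$ for the disk of radius $r$ centered at $0$. The only facts about
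multi-valued maps which we take for granted are these.

\begin{enumerate}
\item[(F1)] Every $g\in W^{1,2}([a,b],\AQ)$ can be written as $\sum_l\at{g_l}$ with
$g_l\in W^{1,2}([a,b],\RR^n)$ \cite[Proposition 1.2]{DS}.
\item[(F2)] A $W^{1,2}$ map is approximately differentiable a.e.,
$|Df|^2=\sum_l|Df_l|^2$, and the chain rule holds sheet by sheet
\cite[Corollary 2.7, Propositions 2.8 and 2.17]{DS}. In particular the energy is
conformally invariant, and additive under sums of multi-valued maps.
\item[(F3)] The following properties pass from the scalar functions $\GG(f,T)$ to
$f$. Maps with matching traces can be glued. The restrictions of $f$ to a.e.\ circle
about a point and to a.e.\ ray from it are locally $W^{1,2}$ and compatible with the
traces. An $L^2$ map with finite energy in a punctured disk is $W^{1,2}$ in the disk.
\end{enumerate}

\begin{remark}[Summands]\label{r:sum}
Suppose that a minimizer is the sum of two $W^{1,2}$ maps, one of which carries the
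interface, if there is one. Then both are minimizers, because a competitor for one,
added to the other, is a competitor for the sum. In particular, single-valued
summands are harmonic.

Summands arise by separation. Suppose that $f$ is continuous and that its graph is
covered by disjoint open sets. The number of values of $f$ lying in one of these
sets is locally constant on each side of the interface. The map formed by these
values is locally a $1$-Lipschitz function of $f$, and so it is locally $W^{1,2}$.
\end{remark}

\subsection{Reduction of Theorem \ref{thm:main}}\label{s:reduction}
Let $d\in\{\frac12,1,\frac32,\dots\}$. If $d\in\NN$, a \emph{$d$-map} is a $W^{1,2}$
map into $\mathcal A_d$. If $d=Q-\frac12$, it is a $(Q-\frac12)$-map with interface
$(\RR,0)$, with $f^+$ defined above the real axis. We use this term on disks and on
$\So$; in the latter case the interface condition is imposed at $\pm1$. A
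\emph{$d$-minimizer} is a Dir-minimizing $d$-map. For $d\notin\NN$, continuity,
H\"older seminorms and uniform convergence refer to $f^+$ and $f^-$ separately, each
up to the real axis. We will prove:

\begin{theorem}\label{thm:local}
If $f$ is a $d$-minimizer in $B_R$, then all points of some punctured disk
$B_\rho\setminus\{0\}$ are regular.
\end{theorem}

Set $S_f=\sum_lf_l$ and $f\ominus\phi=\sum_l\at{f_l-\phi}$. We call a $d$-map
\emph{balanced} if
\[
S_f=0\quad\text{when }d\in\NN,\qquad\qquad
S_f(z)=S_f(\bar z)\quad\text{when }d\notin\NN .
\]

\begin{lemma}\label{l:subtract}
Let $f$ be Dir-minimizing in $B_R$, either without interface or with interface
$(\RR,\varphi)$.
\begin{enumerate}[(i)]
\item If $\phi\in W^{1,2}(B_R,\RR^n)$ is harmonic, then $f\ominus\phi$ is
Dir-minimizing, with interface $(\RR,\varphi-\phi)$ in the second case. It has the
same regular points as $f$.
\item If $f$ is a $d$-minimizer, then $\phi$ can be chosen so that $f\ominus\phi$ is
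a balanced $d$-minimizer.
\end{enumerate}
\end{lemma}

\begin{proof}
For every competitor $g$ and every smooth $\phi$ of finite energy,
\[
\Dir(g\ominus\phi,B_R)=\Dir(g,B_R)-2\int_{B_R\setminus\RR}DS_g:D\phi+c(\phi),
\]
where $c(\phi)$ is quadratic in $\phi$ and independent of $g$. The function $S_g-S_f$
has compact support and no jump across $\RR$. Hence, for harmonic $\phi$, the integral
does not depend on $g$. This gives (i).

Taking $g=f$ and $\phi$ compactly supported away from the interface, we see that
$S_f$ is harmonic away from the interface. If $d\in\NN$, we choose $\phi=S_f/d$. If
$d=Q-\frac12$, we choose
\[
\phi(z)=\frac{S_f(z)-S_f(\bar z)}{2Q-1}.
\]
This function is odd under conjugation and has zero trace on $\RR$, so it is harmonic
in $B_R$ by reflection. For $\Imag z>0$, passing to $f\ominus\phi$ subtracts
$Q\phi(z)-(Q-1)\phi(\bar z)=(2Q-1)\phi(z)$ from $S_f(z)-S_f(\bar z)$. This gives (ii).
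\end{proof}

Theorem \ref{thm:local} implies Theorem \ref{thm:main}. Near a point $p\notin\gamma$
it applies directly, with $d=Q$ or $d=Q-1$ (there is nothing to prove if $d=0$). If
$p\in\gamma$, an analytic parametrization of $\gamma$ extends to a biholomorphism from
a disk $B_R$ onto a neighborhood of $p$. We can arrange that $0$ corresponds to $p$,
the real diameter to $\gamma$, and the upper half disk to $\Omega^+$. This change of
variable preserves minimality and regular points. After decreasing $R$, the real part
$\phi$ of the holomorphic extension of $\varphi$ is harmonic near $\overline{B_R}$ and
equals $\varphi$ on $\RR$. By Lemma \ref{l:subtract}(i), $f\ominus\phi$ is a
$(Q-\frac12)$-minimizer with the same singular set. So no $p\in\Omega$ is an
accumulation point of $\Sigma_f$.

\subsection{Unrolling and the harmonic competitor}
A \emph{$d$-cover} is a $1$-manifold $M$ of total length $2\pi d$ which is a disjoint
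union of circles $\RR/2\pi q\ZZ$ (possibly none) and, if $d\notin\NN$, of exactly one
interval $[0,(2q-1)\pi]$. The integer $q\geq1$ depends on the component. For each $d$
there are finitely many $d$-covers.

Let $W^{1,2}_0(M)$ be the space of $W^{1,2}$ functions $u:M\to\RR^n$ which vanish at
the endpoints of $M$, and let $\|\cdot\|$ be the norm of $L^2(M)$. Each such $u$ rolls
up to a $d$-map on $\So$,
\[
(\Roll u)(z)=\sum_{s\in M,\ e^{is}=z}\at{u(s)} .
\]
At $z=\pm1$ the endpoints of $M$ count for $(\Roll u)^+$ and not for $(\Roll u)^-$. We
call $u$ an \emph{unrolling} of $\Roll u$. Applying $\Roll$ on each circle $|z|=r$, we
likewise turn a function $U(r,s)$ into a map $\Roll U$ on a disk or an annulus. Its
energy is
\begin{equation}\label{e:energy}
\int\!\!\int_M\big(|r\partial_rU|^2+|\partial_sU|^2\big)\,ds\,\frac{dr}{r}.
\end{equation}

Fix $N=(2\lceil d\rceil)!$ and $\Lambda=\{0,\frac1N,\frac2N,\dots\}$. The Dirichlet
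eigenvalues of $-d^2/ds^2$ on $M$ have the form $(k/q)^2$ or $(k/(2q-1))^2$ with
$k\in\ZZ$, so they are squares of elements of $\Lambda$. We thus have an orthogonal
expansion
\[
u=\sum_{\lambda\in\Lambda}u_\lambda,\qquad u_\lambda''=-\lambda^2u_\lambda,\qquad
\|u'\|^2=\sum_\lambda\lambda^2\|u_\lambda\|^2 .
\]
We set $u_\lambda=0$ whenever $\lambda^2$ is not an eigenvalue.

\begin{lemma}\label{l:compare}
Every $d$-map on $\So$ has an unrolling. If $f$ is a $d$-minimizer in $B_R$, $r<R$, and
$u$ is an unrolling of the trace $f(r\,\cdot)|_{\So}$, then
\begin{equation}\label{e:compare}
\Dir(f,B_r)\leq\sum_\lambda\lambda\|u_\lambda\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply (F1) on the upper and on the lower closed half circle, and take one copy of the
half circle for each selected function. Over each of the points $\pm1$, pair the ends of
the lower copies with ends of upper copies carrying the same value, and glue them. If
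$d\in\NN$, no end is left free. Otherwise one upper end with value $0$ is left over $1$,
and one over $-1$. Upper and lower copies alternate along the resulting manifold, so it
is a $d$-cover, and the selected functions define an unrolling on it.

Next let $U(\rho,s)=\sum_\lambda\rho^\lambda u_\lambda(s)$. By \eqref{e:energy} and (F3),
$\Roll U$ is a $d$-map in $B_1$ with trace $\Roll u$ and energy
\[
\sum_{\lambda>0}2\lambda^2\|u_\lambda\|^2\int_0^1\rho^{2\lambda-1}\,d\rho
=\sum_\lambda\lambda\|u_\lambda\|^2 .
\]
Rescaled to $B_r$ and extended by $f$, it is a competitor for $f$.
\end{proof}

\section{H\"older continuity}\label{s:holder}

\begin{prop}\label{p:holder}
If $f$ is a $d$-minimizer in $B_3$ and $\mu=\frac1{2N}$, then
\[
[f]_{C^{0,\mu}(\overline{B_1})}\leq C(d)\Dir(f,B_3)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $E(x,\rho)=\Dir(f,B_\rho(x))$. Lemma \ref{l:compare} applies on disks which are
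centered on $\RR$ or disjoint from $\RR$, with the same set $\Lambda$. Since
$\lambda\leq N\lambda^2$ on $\Lambda$, it gives
\[
E(x,\rho)\leq N\|u'\|^2\leq N\rho\,\partial_\rho E(x,\rho)\qquad\text{for a.e. }\rho .
\]
So $\rho^{-2\mu}E(x,\rho)$ is nondecreasing as long as the disk is of one of these two
kinds. We claim that
\[
E(x,\rho)\leq(2\rho)^{2\mu}\Dir(f,B_3)\qquad\text{for }x\in B_2,\ 0<\rho\leq\tfrac12 .
\]
If $\rho\geq|\Imag x|$, this follows from
$B_\rho(x)\subset B_{2\rho}(\Real x)\subset B_1(\Real x)\subset B_3$. It is trivial for
$\rho=\frac12$. In the remaining cases it follows by monotonicity from its validity at
the radius $\min\{|\Imag x|,\frac12\}$.

Morrey's growth theorem \cite[Theorem 3.5.2]{Morrey} says that a scalar function $w$ with
$\int_{B_\rho(x)}|Dw|^2\leq A^2\rho^{2\mu}$ on all these disks satisfies
$[w]_{C^{0,\mu}(\overline{B_1})}\leq C(\mu)A$. Apply it to $\GG(f,T)$ if $d\in\NN$, and to
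the even reflections of $\GG(f^\pm,T)$ otherwise. Taking the supremum over a countable
dense set of $T$ concludes the proof.
\end{proof}

By translation and scaling every $d$-minimizer has a continuous representative, which we
use from now on. For $d\notin\NN$ the identity $f^+=f^-+\at0$ then holds at every point
of the interface.

\section{An inequality for the frequency function}\label{s:frequency}

In this section and the next, $f$ is a $d$-minimizer in $B_R$ which does not vanish
identically in any neighborhood of $0$. Set
\[
E(r)=\Dir(f,B_r),\qquad H(r)=\int_0^{2\pi}|f(re^{i\theta})|^2\,d\theta,\qquad
P(r)=\int_0^{2\pi}\sum_lf_l\cdot r\partial_rf_l\,d\theta .
\]
The functions $E$ and $H$ are locally absolutely continuous, and $rH'=2P$ a.e.

Let $\psi$ be smooth, constant near $0$ and zero near $R$. Multiplying all values of $f$
by $1+t\psi(|z|)$ produces a competitor. Differentiating its energy at $t=0$ gives
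\[
0=\int_0^R(\psi E'+\psi'P)\,dr=\int_0^R\psi'\,(P-E)\,dr .
\]
Since $\psi'$ is an arbitrary test function on $(0,R)$,
\begin{equation}\label{e:outer}
P=E\quad\text{a.e.},\qquad\qquad rH'=2E .
\end{equation}
In particular $H$ is $C^1$ and nondecreasing, and hence positive by our assumption on $f$.

\begin{defn}
The \emph{frequency}, the \emph{normalized map} and its \emph{speed} are
\[
I(r)=\frac{E(r)}{H(r)},\qquad
v(z)=\sum_l\at{\frac{f_l(z)}{\sqrt{H(|z|)}}},\qquad
V(r)=\Big(\int_0^{2\pi}|r\partial_rv|^2\,d\theta\Big)^{1/2}.
\]
We denote by $v^r$ the map $z\mapsto v(rz)$ on $\So$. It has unit $L^2$ norm.
\end{defn}

\begin{prop}\label{p:key}
For a.e.\ $r\in(0,R)$, every unrolling $u$ of $v^r$ and all $a,b\geq0$,
\begin{equation}\label{e:key}
rI'\ \geq\ V^2+(I-a)(b-I)+\sum_{\lambda\in\Lambda}(\lambda-a)(\lambda-b)\|u_\lambda\|^2 .
\end{equation}
In particular, taking $a=b=I(r)$, the frequency is nondecreasing.
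\end{prop}

\begin{proof}
By \eqref{e:outer} we have $r\partial_rv_l=H^{-1/2}(r\partial_rf_l-If_l)$ and $P=IH$. Hence
\[
V^2=\frac1H\int_0^{2\pi}|r\partial_rf|^2\,d\theta-I^2 .
\]
Since $rE'=\int_0^{2\pi}(|r\partial_rf|^2+|\partial_\theta f|^2)\,d\theta$, it follows that
\[
rI'=\frac{rE'}{H}-2I^2=V^2+\|u'\|^2-I^2 .
\]
On the other hand $\sum_\lambda\|u_\lambda\|^2=1$, and
$\sum_\lambda\lambda\|u_\lambda\|^2\geq I$ by \eqref{e:compare}. Therefore
\[
\sum_\lambda(\lambda-a)(\lambda-b)\|u_\lambda\|^2\leq\|u'\|^2-(a+b)I+ab
=\|u'\|^2-I^2-(I-a)(b-I).\qedhere
\]
\end{proof}

\section{The tangent function}\label{s:tangent}

Let $\alpha=\lim_{r\downarrow0}I(r)$. The value $\alpha=0$ is allowed throughout.

\begin{theorem}\label{thm:tangent}
There are a $d$-cover $M$ and a function $u\in W^{1,2}_0(M)$ with the following properties.
\begin{enumerate}[(i)]
\item As $r\downarrow0$, the maps $v^r$ converge uniformly to a map $g$.
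\item $g=\Roll u$, $\|u\|=1$ and $u''=-\alpha^2u$.
\item If $s_1,s_2\in M$ satisfy $e^{is_1}=e^{is_2}$ and $u(s_1)=u(s_2)$, then
$u'(s_1)=u'(s_2)$.
\end{enumerate}
\end{theorem}

The graph of $g$ is the compact set
\[
\Gamma=\iota(M)\subset\So\times\RR^n,\qquad\text{where}\quad\iota(s)=(e^{is},u(s)).
\]
The next statement is all that we need to know about it.

\begin{corollary}\label{c:graph}
Assume that $f$ is balanced, that $\Gamma$ is connected and that $\iota$ is not injective.
Then $d\in\NN$, and there are an integer $q\geq2$ and a smooth function
$w:\RR/2\pi q\ZZ\to\RR^n$ such that $s\mapsto(e^{is},w(s))$ is a bijection onto $\Gamma$.
\end{corollary}

\subsection{Convergence: Proof of Theorem \ref{thm:tangent}(i)}
Let $\beta$ be the smallest element of $\Lambda$ larger than $\alpha$. Choose $c>0$ and
$r_0\in(0,R)$ such that $\beta-I\geq c^2$ on $(0,r_0]$. For $(a,b)=(\alpha,\beta)$ every term
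of the sum in \eqref{e:key} is nonnegative, so
\[
rI'\geq V^2+c^2(I-\alpha)\geq2cV\sqrt{I-\alpha}\qquad\text{a.e. on }(0,r_0).
\]
Thus $cV\leq r(\sqrt{I-\alpha})'$ a.e.\ on $\{I>\alpha\}$. On the (possibly empty) interval
$\{I=\alpha\}$ the first inequality gives $V=0$. Integrating along rays and using Minkowski's
inequality, we get for $0<\rho<r\leq r_0$
\[
\|\GG(v^r,v^\rho)\|_{L^2(\So)}\leq\int_\rho^rV(t)\,\frac{dt}{t}\leq\frac1c\sqrt{I(r)-\alpha}.
\]
So the family $v^r$ is Cauchy in $L^2$ as $r\downarrow0$.

By \eqref{e:outer} we have $r(\log H)'=2I\leq2\beta$ on $(0,r_0]$. Hence
$E(3r)\leq\beta H(3r)\leq\beta\,3^{2\beta}H(r)$ for $3r\leq r_0$. Proposition \ref{p:holder},
applied to $f(r\,\cdot)/\sqrt{H(r)}$, shows that these $v^r$ are equicontinuous. They are
uniformly bounded because they have unit $L^2$ norm. By the Arzel\`a--Ascoli theorem they
converge uniformly.\qed

\subsection{The equation: Proof of Theorem \ref{thm:tangent}(ii)}
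Since $I'$ is integrable near $0$, there are radii $r_k\downarrow0$ such that $v^{r_k}$ has an
unrolling $u^k$, inequality \eqref{e:key} holds at $r_k$, and $r_kI'(r_k)\to0$. Passing to a
subsequence, we may assume that all $u^k$ are defined on the same $d$-cover $M$. For
$a=b=\alpha$, \eqref{e:key} gives
\[
\sum_\lambda(\lambda-\alpha)^2\|u^k_\lambda\|^2\leq r_kI'(r_k)+(I(r_k)-\alpha)^2\longrightarrow0 .
\]
We have $1+\lambda^2\leq C(\lambda-\alpha)^2$ on $\Lambda\setminus\{\alpha\}$, so
$u^k-u^k_\alpha\to0$ in $W^{1,2}$. The functions $u^k_\alpha$ form a bounded sequence in a
finite-dimensional space. Therefore, along a further subsequence,
\begin{equation}\label{e:strong}
u^k\to u\quad\text{strongly in }W^{1,2}_0(M),
\end{equation}
where $\|u\|=1$ and $u''=-\alpha^2u$. The convergence is in particular uniform, so
$g=\Roll u$.\qed

\subsection{Sheets do not cross: Proof of Theorem \ref{thm:tangent}(iii)}
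Let $G=\Roll(r^\alpha u)$. As in Lemma \ref{l:compare}, this is a $d$-map with
$\Dir(G,B_1)=\alpha$. We first show that $G$ is minimizing in $B_{1/2}$. Let $K$ be a $d$-map in
$B_1$ which equals $G$ outside $B_{1/2}$, and set
\[
K_k=K\ \text{ in }B_{1/2},\qquad
K_k=\Roll\big(r^\alpha u+(2r-1)(u^k-u)\big)\ \text{ in }B_1\setminus B_{1/2}.
\]
Then $K_k$ is a $d$-map with trace $v^{r_k}$. The minimizer $f(r_k\,\cdot)/\sqrt{H(r_k)}$ has the
same trace, and its energy in $B_1$ is $I(r_k)$. By \eqref{e:energy} and \eqref{e:strong},
\[
\Dir(G,B_1)=\alpha\leq I(r_k)\leq\Dir(K_k,B_1)\longrightarrow\Dir(K,B_1),
\]
as claimed.

Now let $s_1\neq s_2$ be as in (iii). The two endpoints of $M$, if any, lie over different points
of $\So$, so we may assume that $s_1$ is not an endpoint. Take a small disk $B$ centered at
$\frac14e^{is_1}$ and write its points as $re^{i(s_1+\tau)}$, with $|\tau|$ small. In $B$ the map
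$G$ is a sum of smooth sheets, two of which are
\[
G_1=r^\alpha u(s_1+\tau)\qquad\text{and}\qquad G_2=r^\alpha u(s_2+\tau).
\]
The diameter $\{\tau=0\}$ cuts $B$ into two halves. The sheet $G_1$ is defined on both, and $G_2$
on at least one of them, which we call $B'$. The two sheets agree on the diameter, so we may
exchange them on $B'$. (If $s_2$ is an endpoint, the new half sheet $G_1|_{B'}$ vanishes on $\RR$,
as the interface condition requires.) Hence the Lipschitz function equal to $G_2$ on $B'$ and to
$G_1$ on $B\setminus B'$ is a summand of $G|_B$. By Remark \ref{r:sum} it is harmonic. Its
$\tau$-derivative is then continuous across the diameter, that is, $u'(s_1)=u'(s_2)$.\qed

\subsection{The graph: Proof of Corollary \ref{c:graph}}
On each component of $M$, the map $\hat\iota(s)=(e^{is},u(s),u'(s))$ is a trajectory of the flow
\[
(z,y,p)'=(iz,\,p,\,-\alpha^2y)\qquad\text{on }\So\times\RR^n\times\RR^n .
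\]
By Theorem \ref{thm:tangent}(iii), the projection of the compact set $\hat\iota(M)$ onto $\Gamma$
is injective, hence a homeomorphism. So $\hat\iota(M)$ is connected and $\hat\iota$ is not
injective. Distinct orbits are disjoint, and $\hat\iota(M)$ is a finite union of compact pieces of
orbits. Therefore it lies in a single orbit. Either $M$ contains a circle, or $M$ is an interval on
which $\hat\iota$ takes some value twice. In both cases the orbit is periodic and $\hat\iota(M)$ is
all of it. Write the orbit as $s\mapsto(e^{is},w(s),w'(s))$ and let $2\pi q$ be its least period.
Then $s\mapsto(e^{is},w(s))$ is a bijection from $\RR/2\pi q\ZZ$ onto $\Gamma$.

Suppose that $d=Q-\frac12$. We may take for $w$ the continuation of $u$ from the interval of $M$.
Since $u$ vanishes at the endpoints, $w(s)=\xi\sin(\alpha s)$ for some $\xi\in\RR^n$. The difference
\[
w(s+\pi)-w(s-\pi)=2\xi\cos(\alpha s)\sin(\alpha\pi)
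\]
vanishes for some $s$, which forces $q=1$. So all values of $g(e^{i\theta})$ equal $w(\theta)$. As a
uniform limit of balanced maps, $g$ is balanced. Hence
\[
Qw(\theta)=(Q-1)w(-\theta)=-(Q-1)w(\theta)\qquad\text{for }0<\theta<\pi .
\]
This gives $w\equiv0$, contradicting $\|u\|=1$.

Thus $d\in\NN$. If $q=1$, then $g=d\at{w}$, and $S_g=0$ gives the same contradiction.\qed

\section{Proof of Theorem \ref{thm:local}: Isolation of the singularities}\label{s:final}

We argue by induction on $2d$, and assume the theorem for all smaller values of $d$. For $d=\frac12$
this assumption is empty. By Lemma \ref{l:subtract} we may suppose that $f$ is balanced. If $f$
vanishes near $0$, there is nothing to prove. Otherwise Section \ref{s:tangent} applies, and
\begin{equation}\label{e:close}
\GG\big(v(z),g(z/|z|)\big)\to0\qquad\text{as }z\to0 .
\end{equation}
There are three cases.

\medskip
\textbf{Case 1: $\iota$ is injective.} The values of $g$ at each point are then pairwise distinct.
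By compactness their mutual distances are bounded below. By \eqref{e:close}, the values of $f$ are
pairwise distinct at each point of some punctured disk. Near such a point, Remark \ref{r:sum} splits
$f$ into single-valued sheets with disjoint graphs. At a point of the interface, the identity
$f^+=f^-+\at0$ shows that one of them ends on $\RR$ with value $0$ and that the others continue
across $\RR$. All sheets are harmonic by the same remark, so the point is regular.

\medskip
\textbf{Case 2: $\Gamma$ is disconnected.} Write $\Gamma$ as the union of two nonempty compact sets
$\Gamma_1,\Gamma_2$ with disjoint open neighborhoods $W_1,W_2\subset\So\times\RR^n$. Each
$M_j=\iota^{-1}(\Gamma_j)$ is a union of components of $M$, hence a $d_j$-cover with $0<d_j<d$. For
$z\neq0$ define
\[
h_j(z)=\sum_{l\,:\,(z/|z|,\,v_l(z))\in W_j}\at{f_l(z)},\qquad j=1,2 .
\]
By \eqref{e:close}, in a small punctured disk we have $f=h_1+h_2$, and $h_j(z)$ has as many values as
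$\Roll(u|_{M_j})(z/|z|)$. If $d\notin\NN$, let $M_1$ be the part which contains the interval. Then
both points $(\pm1,0)$ belong to $\Gamma_1$. So on both real half axes the extra value $\at0$ of $f^+$
is assigned to $h_1$, while the two traces of $h_2$ agree.

By Remark \ref{r:sum} and (F3), each $h_j$ is thus a $d_j$-minimizer in a disk around $0$. By the
inductive assumption both are regular in a punctured disk. Their graphs are disjoint there, so $f$ is
regular there too.

\medskip
\textbf{Case 3: $\Gamma$ is connected and $\iota$ is not injective.} Then $d\in\NN$ by Corollary
\ref{c:graph}. Let $q\geq2$ and $w$ be as in that corollary, and set $\omega(e^{i\sigma})=w(q\sigma)$.
For $z\in\So$, the support of $g(z)$ consists of the $q$ distinct points $\omega(\zeta)$ with
$\zeta^q=z$. By compactness their mutual distances are at least $3\varepsilon$, for some
$\varepsilon>0$ independent of $z$. For $0<|\zeta|<\rho$ define
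\[
h(\zeta)=\sum_{l\,:\,|v_l(\zeta^q)-\omega(\zeta/|\zeta|)|<\varepsilon}\at{f_l(\zeta^q)} .
\]
If $\rho$ is small, \eqref{e:close} gives
\begin{equation}\label{e:root}
f(z)=\sum_{\zeta^q=z}h(\zeta)\qquad\text{for }0<|z|<\rho^q,
\end{equation}
and the $q$ terms have disjoint supports. By Remark \ref{r:sum}, $h$ is locally $W^{1,2}$ in the
punctured disk and its number of values is locally constant. This number is therefore $d/q$.

By conformal invariance $\Dir(h,B_\rho\setminus\{0\})=\Dir(f,B_{\rho^q})$. Since $h$ is bounded, it is
a $(d/q)$-map in $B_\rho$ by (F3). In the same way, the right-hand side of \eqref{e:root} turns any
competitor for $h$ into a competitor for $f$ with equal energy. So $h$ is a $(d/q)$-minimizer. By the
inductive assumption it is regular in a punctured disk, and by \eqref{e:root} so is $f$.

\medskip
This proves Theorem \ref{thm:local}, and with it Theorem \ref{thm:main}.\qed

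\begin{remark}
The exceptional $\frac23$-homogeneous minimizer found in \cite{DZ} corresponds to $M=[0,3\pi]$ and
$u(s)=\xi\sin\frac{2s}3$. It falls under Case 1 and needs no separate treatment.
\end{remark}

\end{document}
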